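# Short proofs of the Chen–Garti–Weinert partition theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be regular and $\lambda=\kappa^+$. Chen, Garti and Weinert proved $\lambda^2\nrightarrow(\lambda\kappa,4)^2$ from $\mathfrak d_\kappa=\lambda$ and, by a second construction, from $\mathfrak b_\kappa=\operatorname{stick}(\kappa)=\lambda$. We obtain both theorems from one short construction. The same graph gives the theorems of Larson and of Lambie-Hanson and Weinert that $\lambda\kappa\nrightarrow(\lambda\kappa,3)^2$ under these hypotheses. We also shorten the proof that $\operatorname{stick}(\kappa)=\lambda$ implies $\lambda\nrightarrow(\lambda,(\kappa:2))^2$. All proofs are self-contained.

## 1. Introduction

Throughout, $\kappa$ is an infinite regular cardinal and $\lambda=\kappa^+$. A set is **small** if it has fewer than $\kappa$ elements. By regularity, a union of fewer than $\kappa$ small sets is small. The products $\lambda\kappa$ and $\lambda^2$ are ordinal products.

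The relation $\theta\nrightarrow(\sigma,n)^2$ says that some graph on $\theta$ has no independent set of order type $\sigma$ and no clique of size $n$. The relation $\lambda\nrightarrow(\lambda,(\kappa:2))^2$ says that some graph on $\lambda$ has no independent set of size $\lambda$ and no two vertices with $\kappa$ common neighbours below both.

A family $\mathcal F\subseteq{}^\kappa\kappa$ is *unbounded* if for each $g\in{}^\kappa\kappa$ some $f\in\mathcal F$ satisfies $f(i)>g(i)$ for $\kappa$ many $i$. It is *dominating* if for each $g$ some $f\in\mathcal F$ satisfies $f(i)\ge g(i)$ outside a small set. The least sizes of such families are $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$, and $\lambda\le\mathfrak b_\kappa\le\mathfrak d_\kappa$. Finally, $\operatorname{stick}(\kappa)=\lambda$ says that there are sets $s_\xi\subseteq\lambda$ $(\xi<\lambda)$, each of size $\kappa$, such that every subset of $\lambda$ of size $\lambda$ includes one of them.

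We prove the main results of Chen, Garti and Weinert [3]. Theorem numbers and comparisons refer to the arXiv version of that paper.

**Theorem A** ([3, Theorems 2.9 and 4.3]). *If $\mathfrak d_\kappa=\lambda$, or if $\mathfrak b_\kappa=\operatorname{stick}(\kappa)=\lambda$, then $\lambda^2\nrightarrow(\lambda\kappa,4)^2$.*

**Theorem B** ([3, Theorem 3.1]). *If $\operatorname{stick}(\kappa)=\lambda$, then $\lambda\nrightarrow(\lambda,(\kappa:2))^2$.*

### Previous work

Baumgartner and Hajnal [2] proved the conclusion of Theorem A from $2^\kappa=\lambda$. The related relation $\lambda\kappa\nrightarrow(\lambda\kappa,3)^2$ was proved from GCH by Erdős and Hajnal [4] and, for $\kappa=\omega$, from $\mathfrak d=\operatorname{stick}(\omega)=\aleph_1$ by Takahashi [8]. Larson [7] proved it from $\mathfrak d_\kappa=\lambda$, and Lambie-Hanson and Weinert [6] from $\mathfrak b_\kappa=\operatorname{stick}(\kappa)=\lambda$. Some hypothesis is needed, since $\mathrm{MA}_{\aleph_1}$ implies $\omega_1\omega\to(\omega_1\omega,n)^2$ for all finite $n$ (Baumgartner [1]).

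For $\kappa=\omega$, the conclusion of Theorem B was proved from CH by Hajnal [5] and from $\mathfrak b=\aleph_1$ by Todorcevic [10]. The simplest earlier proofs of Theorems A and B that I know are those in [3].

### What is new

In [3], Theorem A takes two separate constructions, a three-layered and a four-layered induction. Each must, for every vertex, arrange the columns of $\lambda\times\lambda$ in an order that excludes $4$-cliques while also guessing independent sets. The first does this through a list of side conditions, and the second through an iterated closure operation.

We make two simplifications.

1. **The orders on the columns are fixed in advance, in ZFC.** They are read off from a coherent system of small sets. The side conditions and closure operations disappear. A $4$-clique is impossible because it would give two incomparable members of a chain.

2. **One construction handles both hypotheses.** Besides $\mathfrak b_\kappa=\lambda$, it uses only the following principle, which follows in a few lines from either hypothesis.

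> $(*)$ There are families $S_\xi$ $(\xi<\lambda)$, each consisting of $\kappa$ pairwise disjoint small subsets of $\lambda$, called *blocks*, such that every subset of $\lambda$ of size $\lambda$ meets all blocks of some $S_\xi$.

This gives a common generalization of the two halves of Theorem A and of the results quoted from [6] and [7].

**Theorem C.** *If $\mathfrak b_\kappa=\lambda$ and $(*)$ holds, then $\lambda^2\nrightarrow(\lambda\kappa,4)^2$ and $\lambda\kappa\nrightarrow(\lambda\kappa,3)^2$.*

Several ingredients are borrowed. Giving a vertex few neighbours in each later column, while avoiding neighbours of its earlier neighbours, is the classical scheme also followed in [3]. Intervals determined by a dominating function are used in [3], following Larson's use of scales. Bounding the indices of stick guesses by an unbounded family comes from [6] and [3]. Lemma 2 is a set version of Todorcevic's subadditive function $\rho$ [9, 11], and we prove it directly.

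For Theorem B the gain is more modest. We keep essentially the graph of [3], including its use of unions of guesses. One counting argument replaces the two cases, two subcases and auxiliary transfinite recursion in its verification.

## 2. Three lemmas

**Lemma 1.** *Each of $\operatorname{stick}(\kappa)=\lambda$ and $\mathfrak d_\kappa=\lambda$ implies $(*)$.*

*Proof.* Under the first hypothesis, let $S_\xi$ consist of the singletons from $s_\xi$.

Under the second, take a dominating family of size $\lambda$ and replace each member $f$ by the functions $i\mapsto\max(f(i),i,c)$ for $c<\kappa$. The resulting family $\mathcal F$ has size $\lambda$, and every function in ${}^\kappa\kappa$ is bounded everywhere by a member of $\mathcal F$. For each $f\in\mathcal F$, use regularity to choose $\kappa$ pairwise disjoint intervals of the form $[i,f(i)]$. For $\kappa\le\tau<\lambda$, let $S_{\tau,f}$ consist of their images under a fixed bijection $p_\tau:\kappa\to\tau$.

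Given $X\subseteq\lambda$ of size $\lambda$, choose $\tau$ with $|X\cap\tau|=\kappa$. Choose $f\in\mathcal F$ such that $f(i)\ge\min\{j\ge i:p_\tau(j)\in X\}$ for all $i$. Then $X$ meets every block of $S_{\tau,f}$. ∎

Since $\mathfrak d_\kappa=\lambda$ also implies $\mathfrak b_\kappa=\lambda$, Theorem A follows from Theorem C.

**Lemma 2.** *There are small sets $D_i(\beta)\subseteq\beta$, for $i<\kappa$ and $\beta<\lambda$, such that:*

* *(a) for each $\beta$, the sets $D_i(\beta)$ are nondecreasing in $i$ and have union $\beta$;*
* *(b) if $\gamma\in D_i(\beta)$, then $D_i(\gamma)=D_i(\beta)\cap\gamma$.*

*Proof.* For $\beta<\kappa$ put $D_i(\beta)=\beta$. Now let $\beta\ge\kappa$, and suppose the sets have been defined below $\beta$. Call $E\subseteq\beta$ *$i$-linked* if $\gamma\in D_i(\delta)$ for all $\gamma<\delta$ in $E$. By (a) and regularity, each small $E$ is $i$-linked for all sufficiently large $i$.

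Write $\beta$ as an increasing union of small sets $E_j$ $(j<\kappa)$. Let $C_i$ be the union of those $E_j$ with $j\le i$ that are $i$-linked. Then $C_i$ is small and $i$-linked, and the $C_i$ are nondecreasing with union $\beta$. Put
$$D_i(\beta)=\bigcup_{\delta\in C_i}\bigl(D_i(\delta)\cup\{\delta\}\bigr).$$
These sets are small and satisfy (a). For $\gamma<\delta$ in $C_i$, the inductive hypothesis (b) shows that $D_i(\gamma)\cup\{\gamma\}$ is an initial segment of $D_i(\delta)\cup\{\delta\}$. So every term of the union is an initial segment of $D_i(\beta)$. Hence, if $\delta\in C_i$ and $\gamma\in D_i(\delta)\cup\{\delta\}$, then
$$D_i(\beta)\cap\gamma=D_i(\delta)\cap\gamma=D_i(\gamma).$$
This proves (b). ∎

Fix the sets just constructed. For $\gamma<\beta<\lambda$ let
$$\rho(\gamma,\beta)=\min\{i:\gamma\in D_i(\beta)\},$$
and define
$$\alpha\prec_\beta\gamma\quad\Longleftrightarrow\quad\alpha<\gamma<\beta\ \text{ and }\ \rho(\alpha,\beta)\le\rho(\gamma,\beta).$$
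The $\prec_\beta$-predecessors of $\gamma$ lie in $D_{\rho(\gamma,\beta)}(\beta)$, so they form a small set.

The next lemma is our only use of $\mathfrak b_\kappa=\lambda$.

**Lemma 3.** *Assume $\mathfrak b_\kappa=\lambda$. There are small sets $T(\gamma,\beta)\subseteq\lambda$, for $\gamma<\beta<\lambda$, with the following property. If $A\subseteq\lambda$ has size $\kappa$, $\alpha=\min A$ and $h:A\to\lambda$, then for every sufficiently large $\beta<\lambda$ there is $\gamma\in A$ with*
$$\alpha\prec_\beta\gamma\quad\text{and}\quad h(\gamma)\in T(\gamma,\beta).$$

*Proof.* Let $\{f_\eta:\eta<\lambda\}$ be unbounded, and define the small sets
$$T(\gamma,\beta)=\bigcup\{D_{f_\eta(i)}(\beta):\ i\le\rho(\gamma,\beta),\ \eta\in D_i(\beta)\}.$$

Given $A$ and $h$, take $\tau<\lambda$ with $A\cup h[A]\subseteq\tau$. For each $i<\kappa$ choose $\gamma_i\in A\setminus D_i(\tau)$. By unboundedness there is $\eta$ such that
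$$f_\eta(i)>\max\bigl(i,\rho(h(\gamma_i),\tau)\bigr)$$
for $\kappa$ many $i$. Given any $\beta>\max(\tau,\eta)$, choose such an $i$ large enough that $\alpha,\tau,\eta\in D_i(\beta)$. By (a) and (b),
$$D_j(\tau)=D_j(\beta)\cap\tau\qquad\text{for all }j\ge i.$$

Taking $j=i$ gives $\gamma_i\notin D_i(\beta)$. Thus $\rho(\alpha,\beta)\le i<\rho(\gamma_i,\beta)$, and since $\alpha=\min A$ we get $\alpha\prec_\beta\gamma_i$. Taking $j=f_\eta(i)$ gives $h(\gamma_i)\in D_j(\tau)\subseteq D_j(\beta)\subseteq T(\gamma_i,\beta)$. ∎

## 3. Proof of Theorem C

Identify $\lambda^2$ with $\lambda\times\lambda$, ordered lexicographically. Call $\{\gamma\}\times\lambda$ *column $\gamma$*. Fix families $S_\xi$ as in $(*)$ and sets $T(\gamma,\beta)$ as in Lemma 3.

### The graph

We define small sets $N(\gamma,\beta)\subseteq\beta$ by recursion on $\beta$ and, for fixed $\beta$, on $\gamma$. If $\gamma\ge\beta$, put $N(\gamma,\beta)=\varnothing$. If $\gamma<\beta$, the set
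$$F(\gamma,\beta)=\bigcup\{N(\gamma,\delta):\ \alpha\prec_\beta\gamma,\ \delta\in N(\alpha,\beta)\}$$
is already defined and is small. Each $S_\xi$ has $\kappa$ disjoint blocks, so one of them misses $F(\gamma,\beta)$. Choose one such block for each $\xi\in T(\gamma,\beta)$. Let $N(\gamma,\beta)$ be the union of the chosen blocks, intersected with $\beta$. This set is small and disjoint from $F(\gamma,\beta)$.

There are no edges inside a column. For $\alpha<\gamma$, join $(\alpha,\beta)$ to $(\gamma,\delta)$ exactly when
$$\alpha\prec_\beta\gamma\quad\text{and}\quad\delta\in N(\gamma,\beta).$$

### There is no independent set of type $\lambda\kappa$

Let $H\subseteq\lambda\times\lambda$ have type $\lambda\kappa$, and write $H_\gamma=\{\delta:(\gamma,\delta)\in H\}$. Split $H$ into $\kappa$ consecutive pieces of type $\lambda$. Each piece is bounded in $\lambda\times\lambda$, so it meets at most $\kappa$ columns and has $\lambda$ points in one of them. Different pieces give different columns, because a column has type $\lambda$. Thus there is $A\subseteq\lambda$ of size $\kappa$ with $|H_\gamma|=\lambda$ for all $\gamma\in A$.

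For $\gamma\in A$, choose $h(\gamma)$ such that $H_\gamma$ meets every block of $S_{h(\gamma)}$. Let $\alpha=\min A$. Take $\beta\in H_\alpha$ large enough for Lemma 3 and above all blocks of all the $S_{h(\gamma)}$, $\gamma\in A$. This is possible because these blocks contain only $\kappa$ points in total.

Lemma 3 gives $\gamma\in A$ with $\alpha\prec_\beta\gamma$ and $h(\gamma)\in T(\gamma,\beta)$. So $N(\gamma,\beta)$ includes a whole block of $S_{h(\gamma)}$, and therefore contains some $\delta\in H_\gamma$. The points $(\alpha,\beta)$ and $(\gamma,\delta)$ of $H$ are adjacent.

### There is no $4$-clique

First we show that every triangle $(\alpha_0,\beta_0),(\alpha_1,\beta_1),(\alpha_2,\beta_2)$ with $\alpha_0<\alpha_1<\alpha_2$ satisfies
$$\rho(\alpha_0,\beta_0)\le\rho(\alpha_2,\beta_0)<\rho(\alpha_1,\beta_0).\tag{1}$$
The first inequality is part of the definition of an edge. If the second failed, we would have $\alpha_1\prec_{\beta_0}\alpha_2$. Since $\beta_1\in N(\alpha_1,\beta_0)$, this would give
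$$\beta_2\in N(\alpha_2,\beta_1)\subseteq F(\alpha_2,\beta_0),$$
contradicting $\beta_2\in N(\alpha_2,\beta_0)$.

Now suppose that the points $(\alpha_k,\beta_k)$, $k<4$, form a clique, with $\alpha_0<\alpha_1<\alpha_2<\alpha_3$. Applying (1) to the triangles $023$ and $012$ gives
$$\rho(\alpha_3,\beta_0)<\rho(\alpha_2,\beta_0)<\rho(\alpha_1,\beta_0).$$
Put $i=\rho(\alpha_2,\beta_0)$. By (b), $D_i(\alpha_3)=D_i(\beta_0)\cap\alpha_3$, and this set contains $\alpha_2$ but not $\alpha_1$.

Applying (1) to the triangle $123$ gives
$$\rho(\alpha_1,\beta_1)\le\rho(\alpha_3,\beta_1)<\rho(\alpha_2,\beta_1).$$
Put $j=\rho(\alpha_3,\beta_1)$. By (b), $D_j(\alpha_3)=D_j(\beta_1)\cap\alpha_3$, and this set contains $\alpha_1$ but not $\alpha_2$.

So neither of $D_i(\alpha_3)$ and $D_j(\alpha_3)$ includes the other, contradicting (a). This proves $\lambda^2\nrightarrow(\lambda\kappa,4)^2$.

### There is no triangle in the first $\kappa$ columns

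Suppose that a triangle as in (1) has $\alpha_2<\kappa$, and put $i=\rho(\alpha_2,\beta_0)$. By the construction in Lemma 2, $D_i(\alpha_2)=\alpha_2$. Hence $\alpha_1\in D_i(\alpha_2)\subseteq D_i(\beta_0)$, contradicting (1).

The first $\kappa$ columns have type $\lambda\kappa$, so the restriction of the graph to them witnesses $\lambda\kappa\nrightarrow(\lambda\kappa,3)^2$. This completes the proof of Theorem C, and hence of Theorem A. ∎

**Remark.** As in [3], the conclusion extends to $\theta\nrightarrow(\lambda\kappa,4)^2$ for every $\theta<\lambda^2\kappa$. Split $\theta$ into fewer than $\kappa$ intervals of type at most $\lambda^2$. Put a copy of an initial part of the graph on each interval, with no edges between intervals. By regularity, a set of type $\lambda\kappa$ has a nonempty final segment inside one interval. That segment still has type $\lambda\kappa$, so it contains an edge.

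## 4. Proof of Theorem B

This section is independent of Sections 2 and 3. Let $s_\xi$ $(\xi<\lambda)$ witness $\operatorname{stick}(\kappa)=\lambda$. List as $t_\xi$ $(\xi<\lambda)$ all sets of the two forms
$$s_\eta\qquad\text{and}\qquad\bigcup_{\zeta\in s_\eta}s_\zeta\qquad(\eta<\lambda).$$
Each has size $\kappa$. Fix injections $e_\beta:\beta\to\kappa$ for $\beta<\lambda$.

Define $B_\beta\subseteq\beta$ by recursion. Each $\xi<\beta$ contributes to $B_\beta$ the least element, if there is one, of
$$(t_\xi\cap\beta)\setminus\bigcup\{B_\gamma:\ \gamma<\beta,\ e_\beta(\gamma)<e_\beta(\xi)\}.$$
For $\gamma<\beta$, a point of $B_\gamma\cap B_\beta$ can only be contributed to $B_\beta$ by an index $\xi$ with $e_\beta(\xi)\le e_\beta(\gamma)$. Hence $B_\gamma\cap B_\beta$ is small. Join each $\beta$ to the elements of $B_\beta$. Then no two vertices have $\kappa$ common neighbours below both.

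Suppose that $X$ is independent and has size $\lambda$. For $t\subseteq\lambda$ put
$$G(t)=\{\gamma<\lambda:|B_\gamma\cap t|=\kappa\}.$$
We claim that
$$t_\xi\subseteq X\quad\Longrightarrow\quad 0<|G(t_\xi)|<\kappa.\tag{2}$$
Take $\beta\in X$ above $\xi$ and above all of $t_\xi$. By independence, $\xi$ contributed nothing to $B_\beta$. So $t_\xi$ is covered by a small family of sets $B_\gamma$. At least one of these meets $t_\xi$ in $\kappa$ points. Every other $B_{\gamma'}$ meets each member of the cover in a small set, and so meets $t_\xi$ in a small set. This proves (2).

In particular, $\zeta\mapsto\min G(s_\zeta)$ is defined on $\{\zeta:s_\zeta\subseteq X\}$. For each $\nu<\lambda$ there is $s_\zeta\subseteq X\setminus\nu$, and then $\min G(s_\zeta)>\nu$ because $B_\gamma\subseteq\gamma$. So this map has range of size $\lambda$, and it is injective on some set $Y$ of size $\lambda$.

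Choose $s_\eta\subseteq Y$. The set $t=\bigcup_{\zeta\in s_\eta}s_\zeta$ is on our list and is included in $X$. But $G(t)$ contains the $\kappa$ distinct ordinals $\min G(s_\zeta)$, $\zeta\in s_\eta$. This contradicts (2). ∎

## References

1. J. E. Baumgartner, *Remarks on partition ordinals*, in Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, 1989, 5–17.
2. J. E. Baumgartner and A. Hajnal, *A remark on partition relations for infinite ordinals with an application to finite combinatorics*, in Logic and Combinatorics, Contemp. Math. 65, Amer. Math. Soc., 1987, 157–167.
3. W. Chen, S. Garti and T. Weinert, *Cardinal characteristics of the continuum and partitions*, Israel J. Math. 235 (2020), 13–38; arXiv:1801.00238.
4. P. Erdős and A. Hajnal, *Ordinary partition relations for ordinal numbers*, Period. Math. Hungar. 1 (1971), 171–185.
5. A. Hajnal, *Some results and problems on set theory*, Acta Math. Acad. Sci. Hungar. 11 (1960), 277–298.
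6. C. Lambie-Hanson and T. Weinert, *Partitioning subsets of generalised scattered orders*, J. Math. Soc. Japan 71 (2019), 235–257; arXiv:1701.05791.
7. J. A. Larson, *An ordinal partition from a scale*, in Set Theory (C. A. Di Prisco et al., eds.), Kluwer, 1998, 109–125.
8. J. Takahashi, *Two negative partition relations*, Period. Math. Hungar. 18 (1987), 1–6.
9. S. Todorcevic, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
10. S. Todorcevic, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.
11. S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Progress in Math. 263, Birkhäuser, 2007.
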